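\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\disc}{disc}
\newcommand{\parthead}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}\addcontentsline{toc}{part}{#1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{open}[definition]{Open Question}

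\title{The Discrete Sets Closed Under Fixed-Parameter Extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda\in\C$, and let $Q_\lambda(S)$ be the smallest superset of $S$ that contains $(1-\lambda)a+\lambda b$ whenever it contains $a$ and $b$. Fenner, Green, and Homer, extending work of Pinch, showed that $Q_\lambda(S)$ is uniformly discrete if $\lambda$ is a strong PV number and $S$ is a finite subset of $\Q(\lambda)$. They conjectured that no other $\lambda$ makes $Q_\lambda(\{0,1\})$ discrete, and that their discrete sets are Meyer sets. We prove both conjectures as part of a complete classification. For every algebraic $\lambda\ne0,1$ and every $S\subseteq\Q(\lambda)$, we show that $Q_\lambda(S)$ is defined by two congruence conditions and by one interval condition for each conjugate of $\lambda$ in $(0,1)$. For every $\lambda\notin[0,1]$ and every set $S$, finite or not, in any dimension, we give a necessary and sufficient condition for $Q_\lambda(S)$ to be discrete, and we show that it is then a regular model set. The classification also holds when $\lambda$ is replaced by any real matrix with no eigenvalue in $[0,1]$.

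Part~I proves a local-global principle for membership in these sets. Part~II derives the classification and its consequences. Part~III lists some problems that remain.
\end{abstract}

\tableofcontents

\parthead{Part I: Introduction and the Membership Problem}

\section{Introduction}

\begin{definition}
Let $\lambda\in\C$. For points $a,b$ of $\C$, or of any vector space whose scalars include $\lambda$, put
\[ a\star_\lambda b:=(1-\lambda)a+\lambda b\;. \]
A set closed under $\star_\lambda$ is \emph{$\lambda$-convex}. We write $Q_\lambda(S)$ for the intersection of all $\lambda$-convex sets that include $S$, and $R_\lambda(S)$ for its topological closure. We omit $S$ when $S=\{0,1\}$. Replacing $\lambda$ by a linear map $\Lambda$ of $\R^n$ defines \emph{$\Lambda$-convexity} and $Q_\Lambda(S)$.
\end{definition}

\begin{definition}
An algebraic integer $\lambda$ is a \emph{strong PV number}, or is \emph{sPV}, if each of its conjugates other than $\lambda$ and $\bar\lambda$ lies in $(0,1)$. For any algebraic $\lambda$, an \emph{internal embedding} is a field embedding $\sigma:\Q(\lambda)\to\R$ with $0<\sigma(\lambda)<1$.
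\end{definition}

The main theorem of Fenner, Green, and Homer \cite[\S12]{FGH} states that $R_\lambda(S)$ is uniformly discrete whenever $\lambda$ is sPV and $S\subseteq\Q(\lambda)$ is finite. It does not say whether either hypothesis is needed, or which points the set contains. We answer these questions. Throughout, \emph{discrete} has its weakest meaning: every point of the set is isolated in the set.

Our first theorem is Conjecture~17.1 of \cite{FGH}.

\begin{theorem}\label{thm:A}
For every $\lambda\in\C$, the set $Q_\lambda$ is discrete if and only if $\lambda$ is a strong PV number.
\end{theorem}

The second identifies the sets exactly, whether they are discrete or not. We write $\conv$ for the convex hull.

\begin{theorem}\label{thm:B}
Let $\lambda\ne0,1$ be algebraic, let $S\subseteq\Q(\lambda)$ be nonempty, and let $M$ be the $\Z[\lambda]$-module generated by $S-S$. Then
\[ Q_\lambda(S)=\bigl\{z\in(S+\lambda M)\cap(S+(1-\lambda)M) : \sigma(z)\in\conv\sigma(S)\text{ for all internal }\sigma\bigr\}\;. \]
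In particular,
\begin{equation}\label{eq:Q}
Q_\lambda=\bigl\{z\in\{0,1,\lambda,1-\lambda\}+\lambda(1-\lambda)\Z[\lambda] : 0\le\sigma(z)\le1\text{ for all internal }\sigma\bigr\}\;.
\end{equation}
\end{theorem}

The third allows arbitrary generating sets in any dimension. We put $F:=\R$ if $\lambda$ is real and $F:=\C$ otherwise. Thus a planar set is viewed as a subset of $\R^2$ in the first case and of $\C^1$ in the second. Model sets and Meyer sets are recalled in Section~\ref{sec:model}.

\begin{theorem}\label{thm:C}
Let $\lambda\in\C\setminus[0,1]$ and $n\ge1$. Let $S\subseteq F^n$ contain $0$ and span $F^n$ over $F$. Then $Q_\lambda(S)$ is discrete if and only if $\lambda$ is sPV and there are $F$-linear coordinates on $F^n$ in which
\begin{enumerate}
\item $S\subseteq\Z[\lambda]^n$, and
\item $\sigma(S)\subseteq\R^n$ is bounded for every internal embedding $\sigma$, applied coordinatewise.
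\end{enumerate}
In that case $Q_\lambda(S)=R_\lambda(S)$ is a regular model set in $F^n$, and in particular a Meyer set.
\end{theorem}

The assumptions on $S$ cost nothing, since we may translate $S$ and then pass to its span. A $\lambda$-convex set $A$ equals $Q_\lambda(A)$, so the theorem applies to \emph{all} discrete $\lambda$-convex sets. We deduce it from Theorem~\ref{thm:main}, which treats every linear map $\Lambda$ with no eigenvalue in $[0,1]$.

\bigskip

We now describe the earlier work. The operation $\star_\lambda$ goes back to Calvert and to Pinch \cite{Pinch}, who considered real $\lambda$. Pinch proved that real sPV numbers give discrete sets. In the other direction, he proved that if $Q_\lambda$ is discrete, then $\lambda$ is an algebraic integer, and that it has at least one conjugate in $(0,1)$ unless it lies in $\Z$. This gives Theorem~\ref{thm:A} for real quadratic $\lambda$.

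Berman \& Moody \cite{BM} connected the subject with quasicrystals by showing that $Q_{1+\varphi}$ is a model set, where $\varphi$ is the golden ratio. Mas\'akov\'a, Patera \& Pelantov\'a \cite{MPP1} showed that every uniformly discrete $(1+\varphi)$-convex subset of $\R^n$ is an affine image of a model set, which is the closest precedent for Theorem~\ref{thm:C}. In \cite{MPP2} they treated one-dimensional sets in the rings generated by quadratic Pisot units, found divisibility obstructions there, and asked about relative density and about higher dimensions.

Fenner, Green \& Homer \cite{FGH} extended the theory to complex $\lambda$; they credit the nonreal case of their main theorem to Gurjar. They proved that discreteness forces $\lambda$ to be an algebraic integer, and they characterized the polynomials in $\lambda$ that the operation produces. They also found both of the \emph{necessary} conditions that appear in~\eqref{eq:Q}. They established equality in~\eqref{eq:Q} for $\lambda\in\Z\setminus\{0,1\}$ and for several individual quadratic and cubic numbers, some with the help of a computer. They proved the Meyer property under extra hypotheses, chiefly that $Q_\lambda$ contains a unit other than $1$. A related problem, in which a set is closed under finitely many maps $z\mapsto\theta z+f$ instead of a binary operation, has recently been studied by Bandt \& Meyer \cite{BaMe}.

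The new step here is that the evident necessary conditions are \emph{sufficient}. A point of $Q_\lambda(S)$ is an affine combination of points of $S$ whose weights are integer polynomials that are positive on $(0,1)$. We construct such weights near each point of $[0,1]$ and glue them together, using the classical theory of approximation by integer polynomials \cite{Ferguson}. Gluing arguments for positive elements of a module of real polynomials are due to Einsiedler, Mouat \& Tuncel \cite{EMT}, and Dong \cite{Dong} has used such a principle for homogeneous equations over $\mathbb{N}[x]$. Our version concerns a coset of a module, so denominators cannot be cleared. This is why congruences appear.

Section~\ref{sec:basics} collects the tools, Section~\ref{sec:local} proves the local-global principle, and Section~\ref{sec:rank} deduces Theorem~\ref{thm:B}. After a review of model sets, Section~\ref{sec:class} proves the classification and Section~\ref{sec:scalar} deduces Theorems~\ref{thm:A} and~\ref{thm:C}. Section~\ref{sec:apps} settles several further questions from \cite{FGH} and \cite{MPP2}.

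\section{Basics}\label{sec:basics}

It is convenient to work in an arbitrary $\Z[x]$-module $V$, with $a\star b:=(1-x)a+xb$, and to write $Q(S)$ for the closure of $S\subseteq V$ under $\star$. We recover $Q_\lambda(S)$ and $Q_\Lambda(S)$ by letting $x$ act as $\lambda$ or as $\Lambda$. Statements labeled ``Fact'' are routine or standard. We set
\[ h:=x(1-x) \]
for the whole paper.

\begin{definition}
For nonempty $S\subseteq V$, let $M_S$ be the submodule generated by $S-S$, and let
\[ \Gamma_S:=(S+xM_S)\cap(S+(1-x)M_S)\;. \]
\end{definition}

\begin{fact}\label{fact:basic}
Let $S\subseteq V$ be nonempty.
\begin{enumerate}
\item $Q(S+v)=Q(S)+v$ and $\Gamma_{S+v}=\Gamma_S+v$ for all $v\in V$.
\item $M_S$ consists of the finite sums $\sum_{s\in S}q_s s$ with $q_s\in\Z[x]$ and $\sum q_s=0$.
\item $\Gamma_S+hM_S=\Gamma_S$.
\item For $a,b\in\Gamma_S$, the point $a\star b$ is congruent to $a$ modulo $xM_S$ and to $b$ modulo $(1-x)M_S$. Hence $\Gamma_S$ is closed under $\star$, and $Q(S)\subseteq\Gamma_S$.
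\end{enumerate}
\end{fact}

We need two classical results on polynomials. The first goes back to Bernstein and Hausdorff, and a proof can be found in \cite[\S11]{FGH}.

\begin{lemma}\label{lem:bernstein}
Let $p\in\Z[x]$ be positive on $(0,1)$. For all sufficiently large $N$, the unique coefficients $b_k$ with $p=\sum_{k=0}^N b_kx^k(1-x)^{N-k}$ are nonnegative integers.
\end{lemma}

The second is due to P\'al, and the proof below is Kantorovich's; see \cite{Ferguson}.

\begin{lemma}\label{lem:approx}
Every continuous $g:[0,1]\to\R$ with $g(0)=g(1)=0$ is a uniform limit of polynomials in $\Z[x]$.
\end{lemma}

\begin{proof}
The Bernstein polynomials $\sum_{k=1}^{N-1}\binom Nk g(k/N)\,x^k(1-x)^{N-k}$ converge uniformly to $g$. Round each number $\binom Nk g(k/N)$ down to an integer. On $[0,1]$ this changes the sum by at most $\sum_{k=1}^{N-1}x^k(1-x)^{N-k}$, which is at most $1/N$ because $\binom Nk\ge N$ in this range.
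\end{proof}

\begin{definition}
Let $T\subseteq V$ be finite and nonempty. A \emph{positive combination} of $T$ is a point $\sum_{t\in T}p_tt$, where the $p_t\in\Z[x]$ sum to $1$ and each $p_t$ is positive on $(0,1)$.
\end{definition}

For two generators, the next lemma is in \cite[\S11]{FGH}. The same argument works in general.

\begin{lemma}\label{lem:weights}
$Q(S)$ is the set of positive combinations of finite nonempty subsets of $S$. Every finite nonempty set has at least one positive combination.
\end{lemma}

\begin{proof}
Each $s$ is a positive combination of $\{s\}$. If $a$ and $b$ are positive combinations of $T_1$ and $T_2$, then $a\star b$ is a positive combination of $T_1\cup T_2$. This proves one inclusion and the last assertion.

Conversely, let $z=\sum p_tt$ be a positive combination of $T\subseteq S$. By Lemma~\ref{lem:bernstein} there is a single $N$ such that $p_t=\sum_k b_{t,k}x^k(1-x)^{N-k}$ for all $t$, with integers $b_{t,k}\ge0$. From $\sum_t p_t=1$ we get $\sum_t b_{t,k}=\binom Nk$. Take a complete binary tree of depth $N$ with the operation $\star$ at each internal node. There are $\binom Nk$ leaves reached by exactly $k$ right turns, and each enters the value at the root with weight $x^k(1-x)^{N-k}$. For each $k$ and $t$, put the point $t$ on $b_{t,k}$ of these leaves. The root then evaluates to $z$.
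\end{proof}

\section{A local-global principle}\label{sec:local}

We call a real vector \emph{positive} if all its entries are positive. A vector of polynomials is positive on a set if its value at each point of the set is positive.

\begin{proposition}\label{prop:patch}
Let $T$ be a finite set, and let $\cA$ be a coset of a submodule $\cN\subseteq\Z[x]^T$. For $\mu\in(0,1)$, let $\cA_\mu\subseteq\R^T$ be the real affine span of $\{p(\mu):p\in\cA\}$. Then $\cA$ contains a vector that is positive on $(0,1)$ if and only if
\begin{enumerate}
\item[(a)] for some $\delta>0$ there are $u,v\in\cA$ with $u$ positive on $(0,\delta)$ and $v$ positive on $(1-\delta,1)$, and
\item[(b)] $\cA_\mu$ contains a positive vector for every $\mu\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are clearly necessary, so assume that they hold.

We first deal with the endpoints. Let the integer $\ell$ exceed the order of vanishing of every entry of $u$ at $0$ and of every entry of $v$ at $1$. Expanding $(x+(1-x))^{2\ell}$ gives $\alpha,\beta\in\Z[x]$ with $\alpha x^\ell+\beta(1-x)^\ell=1$. Put
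\[ w:=u+\alpha x^\ell(v-u)=v+\beta(1-x)^\ell(u-v)\in\cA\;. \]
Then $w\equiv u\pmod{x^\ell}$ and $w\equiv v\pmod{(1-x)^\ell}$. By the choice of $\ell$, every entry of $w/h^\ell$ tends to $+\infty$ at both ends of $(0,1)$.

Since $\Z[x]$ is Noetherian, $\cN$ has finitely many generators $y_1,\ldots,y_s$, and $\cA_\mu=w(\mu)+\sum_j\R\,y_j(\mu)$. So by (b), each $\mu\in(0,1)$ has an open neighborhood in $(0,1)$ on which
\[ w/h^\ell+\sum_j c_jy_j \]
is positive for some constants $c_j\in\R$. Near $0$ and near $1$ we can take all $c_j=0$. Choose finitely many of these neighborhoods that, together with the two end intervals, cover $[0,1]$, and average the constants by a subordinate partition of unity. This gives continuous functions $g_j$ on $[0,1]$, vanishing at $0$ and $1$, such that
\[ w/h^\ell+\sum_j g_jy_j \]
is positive on $(0,1)$. The entries of this vector are continuous and tend to $+\infty$ at both ends, so they have a positive lower bound. By Lemma~\ref{lem:approx} we may therefore replace each $g_j$ by some $q_j\in\Z[x]$ and keep positivity. The vector $w+h^\ell\sum_j q_jy_j$ lies in $\cA$ and is positive on $(0,1)$.
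\end{proof}

\begin{definition}
Let $\mu\in(0,1)$. A \emph{$\mu$-functional} on a $\Z[x]$-module $M$ is an additive map $\phi:M\to\R$ such that $\phi(xv)=\mu\,\phi(v)$ for all $v\in M$.
\end{definition}

\begin{theorem}\label{thm:member}
Let $T\subseteq V$ be finite and nonempty, and suppose that $fM_T=0$ for some $f\in\Z[x]$ with $f(0)f(1)\ne0$. A point $z$ is a positive combination of $T$ if and only if
\begin{enumerate}
\item $z\in\Gamma_T$, and
\item for every $\mu\in(0,1)$ and every nonzero $\mu$-functional $\phi$ on $M_T$, there is a $t\in T$ with $\phi(t-z)<0$.
\end{enumerate}
\end{theorem}

Note that if $z\in\Gamma_T$, then the points $t-z$ lie in $M_T$ and generate it.

\begin{proof}
Let $z=\sum p_tt$ be a positive combination. Then (1) holds by Lemma~\ref{lem:weights} and Fact~\ref{fact:basic}. For $\phi$ as in (2), the numbers $\phi(t-z)$ are not all zero, and $\sum_t p_t(\mu)\phi(t-z)=0$. So one of them is negative.

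Now assume (1) and (2). After a translation we have $z=0$, so that $T$ generates $M_T$. Let
\[ \cZ:=\Bigl\{p\in\Z[x]^T:\sum_t p_tt=0\Bigr\}\;, \]
and let $\cN$ and $\cA$ be the sets of vectors in $\cZ$ whose entries sum to $0$ and to $1$, respectively. We want a vector in $\cA$ that is positive on $(0,1)$. Write $e_t$ for the standard basis vectors.

By (1) and Fact~\ref{fact:basic}(2), there are $t_0\in T$ and $q\in\Z[x]^T$ with $r:=e_{t_0}+xq\in\cA$. In particular, $\cA$ is a coset of $\cN$. Since $f$ annihilates $M_T$, for every integer $B$ the vector
\[ u:=r+Bxf^2\sum_{t\in T}(e_t-e_{t_0}) \]
lies in $\cA$. We have $u_{t_0}(0)=1$, and $u_t=x(q_t+Bf^2)$ for $t\ne t_0$. As $f(0)\ne0$, a large $B$ makes $u$ positive just to the right of $0$. The same argument, with $1-x$ in place of $x$, gives a vector $v\in\cA$ that is positive just to the left of $1$. This is condition~(a) of Proposition~\ref{prop:patch}.

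For condition~(b), fix $\mu\in(0,1)$, and let $U\subseteq\R^T$ be the real linear span of $\{p(\mu):p\in\cZ\}$. Suppose that $U$ contains no positive vector. Separating $U$ from the open positive orthant gives a nonzero $c\in\R^T$ that is orthogonal to $U$ and has all $c_t\ge0$. Orthogonality means that
\[ \phi\Bigl(\sum_t p_tt\Bigr):=\sum_t c_tp_t(\mu)\qquad(p\in\Z[x]^T) \]
is well defined on $M_T$. It is a nonzero $\mu$-functional with $\phi(t)=c_t\ge0$ for all $t$, contrary to (2). Hence $U$ contains a positive vector, and we may scale it so that its entries sum to $1$. Because $\cZ=\Z[x]r+\cN$, the vectors of $U$ with sum $1$ are exactly the points of $\cA_\mu$. So (b) holds, and Proposition~\ref{prop:patch} finishes the proof.
\end{proof}

\section{$Q(S)$ for modules of finite rank}\label{sec:rank}

In this section, $V$ is a vector space over $\Q$ on which $x$ and $1-x$ act injectively. We assume $0\in S\subseteq V$ and write $M:=M_S$, so that $\Gamma_S\subseteq M$. We also assume that $M$ has \emph{finite rank}, meaning that $\dim_\Q\Q M<\infty$. The characteristic polynomial of $x$ on $\Q M$, cleared of denominators, is then a polynomial $f$ as required in Theorem~\ref{thm:member}.

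\begin{definition}\label{def:window}
Let $M_\R:=M\otimes_\Z\R$, a finite-dimensional real vector space. For $\mu\in(0,1)$, let
\[ H_\mu:=M_\R/(x-\mu)M_\R\;, \]
and let $\sigma_\mu:M\to H_\mu$ be the natural map. The space $H_\mu$ is nonzero only for the finitely many eigenvalues of $x$ in $(0,1)$. With $\mu$ running over these, put
\[ H:=\prod_\mu H_\mu\;,\qquad z':=(\sigma_\mu(z))_\mu\in H\;,\qquad W_S:=\prod_\mu\conv\sigma_\mu(S)\subseteq H\;. \]
We write $W_S^\circ$ for the interior of $W_S$. If there are no such $\mu$, then $H=W_S=W_S^\circ=\{0\}$.
\end{definition}

An additive map $M\to\R$ extends uniquely to a linear functional on $M_\R$. Hence the $\mu$-functionals on $M$ are exactly the maps $\psi\circ\sigma_\mu$ with $\psi$ a linear functional on $H_\mu$. Also, $x$ acts on $H_\mu$ as the scalar $\mu$, so $\sigma_\mu(S)$ spans $H_\mu$.

\begin{theorem}\label{thm:sandwich}
Under the assumptions of this section,
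\[ \emptyset\ne\{z\in\Gamma_S:z'\in W_S^\circ\}\subseteq Q(S)\subseteq\{z\in\Gamma_S:z'\in W_S\}\;. \]
\end{theorem}

\begin{proof}
The set on the right includes $S$. It is closed under $\star$, by Fact~\ref{fact:basic}(4) and the identity $\sigma_\mu(a\star b)=(1-\mu)\sigma_\mu(a)+\mu\sigma_\mu(b)$. This gives the last inclusion.

Fix a finite $T_0\subseteq S$ with $0\in T_0$ and $\Q M_{T_0}=\Q M$. For every $T$ with $T_0\subseteq T\subseteq S$, the modules $M_T$ and $M$ give the same spaces $H_\mu$. If $z$ is a positive combination of $T_0$, then $z\in\Gamma_S$, and $\sigma_\mu(z)$ is a convex combination, with all weights positive, of points that affinely span $H_\mu$. So $z'\in W_S^\circ$, and the set on the left is nonempty.

Finally, let $z\in\Gamma_S$ with $z'\in W_S^\circ$. Finitely many points of $S$ suffice to show that $z\in\Gamma_S$. Finitely many also suffice to put $\sigma_\mu(z)$ in the interior of $\conv\sigma_\mu(S)$, as one sees by surrounding it with a small simplex. So there is a finite $T$ with $T_0\subseteq T\subseteq S$ such that $z\in\Gamma_T$ and $z'\in W_T^\circ$. A nonzero linear functional on $H_\mu$ cannot attain its minimum over $\conv\sigma_\mu(T)$ at an interior point. Thus both conditions of Theorem~\ref{thm:member} hold, and $z\in Q(S)$ by Lemma~\ref{lem:weights}.
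\end{proof}

For a scalar parameter, the maps $\sigma_\mu$ are just the internal embeddings.

\begin{fact}\label{fact:dictionary}
Suppose that $x$ acts as an algebraic number $\lambda\ne0,1$ with minimal polynomial $m_\lambda$. Put $K:=\Q(\lambda)$, and identify $\Q M$ with $K^\rho$ by choosing a basis over $K$. Then $M_\R=(\R[x]/(m_\lambda))^\rho$. Hence $H_\mu=0$ unless $\mu=\sigma(\lambda)$ for an internal embedding $\sigma$. In that case $H_\mu=\R^\rho$, and $\sigma_\mu$ applies $\sigma$ to each coordinate.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may translate so that $0\in S$, and we may assume $S\ne\{0\}$. Then $\Q M=K$, and Fact~\ref{fact:dictionary} applies with $\rho=1$. By Theorem~\ref{thm:sandwich}, it remains only to consider a point $z$ of the right-hand side for which some $\sigma(z)$ is an endpoint of the interval $\conv\sigma(S)$. An endpoint that belongs to this interval belongs to $\sigma(S)$. Since $\sigma$ is injective, $z\in S$.

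For $S=\{0,1\}$ we have $M=\Z[\lambda]$. The four points $0,1,\lambda,1-\lambda$ realize the four pairs of residues in $\{0,1\}^2$ modulo $\lambda$ and $1-\lambda$, so~\eqref{eq:Q} follows from the Chinese Remainder Theorem.
\end{proof}

\begin{remark}
In higher dimensions the last inclusion of Theorem~\ref{thm:sandwich} can be strict. Take $\lambda=1+\varphi$ and $S=\{(0,0),(2,0),(0,1),(1,1)\}$. Here $\Gamma_S=M=\Z[\lambda]^2$ and $(1,0)'\in W_S$. But a positive combination with second coordinate $0$ can involve only $(0,0)$ and $(2,0)$, so $(1,0)\notin Q_\lambda(S)$. In general, Lemma~\ref{lem:weights} and Theorem~\ref{thm:member} decide exactly which boundary points belong to $Q(S)$.
\end{remark}

\parthead{Part II: Aperiodic Order}

\section{Model sets}\label{sec:model}

We follow \cite{Moody} and \cite[Chapter~7]{BG}. Let $E=\R^n$.

\begin{definition}
A \emph{cut-and-project scheme} consists of a locally compact abelian group $G$ and a lattice $L\subseteq E\times G$ that projects injectively to $E$ and densely to $G$. A \emph{window} is a relatively compact set $\Omega\subseteq G$ with nonempty interior. The projection of $L\cap(E\times\Omega)$ to $E$, or any translate of it, is a \emph{model set}. It is \emph{regular} if the boundary of $\Omega$ has Haar measure zero.
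\end{definition}

\begin{fact}[\cite{Moody,Schlottmann,BG}]\label{fact:model}
Every model set $A$ is a \emph{Meyer set}: it is relatively dense in $E$, and $A-A$ is uniformly discrete. A regular model set has pure point diffraction, and its density is the measure of $\Omega$ divided by the covolume of $L$.
\end{fact}

\section{The classification of discrete $\Lambda$-convex sets}\label{sec:class}

In this section $E=\R^n$ with $n\ge1$, and $x$ acts as a linear map $\Lambda$ of $E$ that has \emph{no eigenvalue in $[0,1]$}. This is the natural hypothesis: if $\Lambda$ has an eigenvalue in $[0,1]$, then $Q_\Lambda(S)$ lies between two parallel hyperplanes for every finite $S$.

We call $S\subseteq E$ \emph{spanning} if $0\in S$ and $M:=M_S$ spans $E$ over $\R$. The span of $M$ is $\Lambda$-invariant, so every set with at least two points becomes spanning after a translation and a restriction of $\Lambda$. When $M$ has finite rank, we use the notation of Definition~\ref{def:window} and put
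\[ \widetilde M:=\{(z,z'):z\in M\}\subseteq E\times H\;. \]

\begin{theorem}\label{thm:main}
For every spanning set $S\subseteq E$, the following are equivalent.
\begin{enumerate}
\item $Q_\Lambda(S)$ is discrete.
\item $M$ has finite rank, $\widetilde M$ is a lattice in $E\times H$, and $W_S$ is bounded.
\item $Q_\Lambda(S)$ is a regular model set in $E$.
\end{enumerate}
\end{theorem}

When these conditions hold, Theorem~\ref{thm:sandwich} identifies $Q_\Lambda(S)$ up to points with $z'$ on the boundary of $W_S$.

We prove the implication from (1) to (2) in three lemmas. The first adapts a counting argument of Kurtz \cite[\S7]{FGH}.

\begin{lemma}\label{lem:algebraic}
If $S$ is spanning and $Q_\Lambda(S)$ is discrete, then $f(\Lambda)=0$ for some nonzero $f\in\Z[x]$.
\end{lemma}

\begin{proof}
Suppose not. For $N\ge2$, consider the polynomials $p=\sum_kb_kx^k(1-x)^{N-k}$ with integers $0\le b_k\le\binom Nk$. There are at least $N^{N-1}$ of them, and each maps $[0,1]$ into itself. The matrices $p(\Lambda)$ are distinct and have operator norm at most $(\|\Lambda\|+\|I-\Lambda\|)^N$. By the pigeonhole principle in $\R^{n^2}$, for each $N$ we can choose a difference $d_N$ of two such polynomials so that $d_N(\Lambda)\ne0$ and $d_N(\Lambda)\to0$ as $N\to\infty$. Note that $|d_N|\le1$ on $[0,1]$.

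Finitely many points of $S$ generate $E$ as an $\R[\Lambda]$-module. One of them, say $s$, must satisfy $d_N(\Lambda)s\ne0$ for infinitely many $N$. The polynomials $2h$ and $(2+d_N)h$ map $(0,1)$ into $(0,3/4]$, so by Lemma~\ref{lem:weights} the points
\[ 2h(\Lambda)s\qquad\text{and}\qquad 2h(\Lambda)s+h(\Lambda)d_N(\Lambda)s \]
lie in $Q_\Lambda(\{0,s\})$. Since $h(\Lambda)$ is invertible, the first of these is not isolated. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $S$ be spanning, and let $M$ have finite rank.
\begin{enumerate}
\item The linear map $\Phi:M_\R\to E\times H$ that extends $z\mapsto(z,z')$ is surjective.
\item $M':=\{z':z\in M\}$ is dense in $H$, and so is $(hM)'$.
\item If $Q_\Lambda(S)$ is discrete, then $\widetilde M$ is a lattice, $\Phi$ is an isomorphism, and $W_S$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $\Phi$ is an $\R[x]$-submodule of $E\times\prod_\mu H_\mu$ that projects onto each factor. The factors are annihilated by the characteristic polynomial of $\Lambda$ and by the polynomials $x-\mu$, and these are pairwise coprime. By the Chinese Remainder Theorem, the image is the whole product.

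(2) Fix $v\in M$, $c\in\R$, and one of the eigenvalues $\mu\in(0,1)$. By Lemma~\ref{lem:approx}, there are $q\in\Z[x]$ with $q(\mu)$ arbitrarily close to $c$ and with $q$ arbitrarily small at the other eigenvalues in $(0,1)$. Considering the points $(qv)'$, we see that the closure of $M'$ contains the vector with $c\,\sigma_\mu(v)$ in position $\mu$ and zeros elsewhere. These vectors generate $H$ as a group, so $M'$ is dense. So is $(hM)'$, because $h$ acts invertibly on $H$.

(3) By Theorem~\ref{thm:sandwich} there is a point $z\in\Gamma_S$ with $z'\in W_S^\circ$, and it lies in $Q_\Lambda(S)$. Let $B_E$ and $B_H$ be open balls about $0$ in $E$ and $H$, so small that $z+B_E$ contains no other point of $Q_\Lambda(S)$ and $z'+B_H\subseteq W_S^\circ$. If $w\in hM$ and $z'+w'\in W_S^\circ$, then $z+w\in Q_\Lambda(S)$ by Fact~\ref{fact:basic}(3) and Theorem~\ref{thm:sandwich}. Hence
\begin{equation}\label{eq:isolated}
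\text{no nonzero $w\in hM$ satisfies both $w\in B_E$ and $z'+w'\in W_S^\circ$.}
\end{equation}
In particular, the group $h\widetilde M$ meets $B_E\times B_H$ only in $0$, so it is discrete. As $h$ acts invertibly on $E\times H$, the group $\widetilde M$ is discrete too. By (1) it spans $E\times H$, so it is a lattice. Since $M\cong\widetilde M$, we get $\dim M_\R=\dim(E\times H)$, and $\Phi$ is an isomorphism.

Suppose that $W_S$ is unbounded. It is convex with nonempty interior, so there is a nonzero $u\in H$ with $W_S^\circ+\R_{\ge0}u\subseteq W_S^\circ$. The set $B_E\times(B_H+\R u)$ is convex and symmetric and has infinite volume. By Minkowski's theorem it contains a nonzero point $(w,w')$ of the lattice $h\widetilde M$. Changing sign if necessary, we have $w'\in B_H+\R_{\ge0}u$. Then $z'+w'\in W_S^\circ$, which contradicts~\eqref{eq:isolated}.
\end{proof}

\begin{lemma}\label{lem:finiterank}
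If $S$ is spanning and $Q_\Lambda(S)$ is discrete, then $M$ has finite rank.
\end{lemma}

\begin{proof}
Fix a finite spanning set $T_0\subseteq S$, and let $T$ be any finite set with $T_0\subseteq T\subseteq S$. The module $M_T$ has finite rank by Lemma~\ref{lem:algebraic}, and $Q_\Lambda(T)$ is discrete, so Lemma~\ref{lem:lattice}(3) applies to $T$. It shows that $M_T$ is a free abelian group of finite rank. It also shows that the characteristic polynomial $\chi_T\in\Z[x]$ of $x$ on $M_T$ is the characteristic polynomial of $\Lambda$ times a polynomial whose roots all lie in $(0,1)$.

The same holds for $T_0$. Since $\Q M_{T_0}$ is an invariant subspace of $\Q M_T$, the polynomial $\chi_{T_0}$ divides $\chi_T$. The quotient is a monic integer polynomial with all its roots in $(0,1)$. If it had positive degree, its constant term would have absolute value strictly between $0$ and $1$. So the quotient is $1$, and $\Q M_T=\Q M_{T_0}$. Taking the union over all $T$ gives $\Q M=\Q M_{T_0}$.
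\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:finiterank} and~\ref{lem:lattice}(3) show that (1) implies (2), and (3) implies (1) by Fact~\ref{fact:model}.

Assume (2). Then $M$ is a free abelian group of finite rank, and it embeds in its profinite completion $\widehat M=\varprojlim M/jM$. Put $G:=H\times\widehat M$, and define the injective homomorphism $\iota:M\to G$ by $\iota(z):=(z',z)$. Because $\widetilde M$ is a lattice and $\widehat M$ is compact,
\[ L:=\{(z,\iota(z)):z\in M\} \]
is a lattice in $E\times G$. It projects injectively to $E$. For every $v\in M$ and $j\ge1$, the set $(v+jM)'=v'+jM'$ is dense in $H$ by Lemma~\ref{lem:lattice}(2). So $\iota(M)$ is dense in $G$, and we have a cut-and-project scheme.

The set $\Gamma_S$ is a union of cosets of $hM$, which has finite index in $M$. Hence its closure $\widehat\Gamma$ in $\widehat M$ is compact and open, and $\widehat\Gamma\cap M=\Gamma_S$. Let
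\[ \Omega:=(W_S^\circ\times\widehat\Gamma)\cup\iota(Q_\Lambda(S))\;. \]
By Theorem~\ref{thm:sandwich} and the injectivity of $\iota$, we have $Q_\Lambda(S)=\{z\in M:\iota(z)\in\Omega\}$ and
\[ W_S^\circ\times\widehat\Gamma\subseteq\Omega\subseteq W_S\times\widehat\Gamma\;. \]
Thus $\Omega$ is relatively compact and has nonempty interior. Its boundary lies in $\partial W_S\times\widehat\Gamma$, which has measure zero because $W_S$ is convex. This proves (3).
\end{proof}

\begin{remark}
The group $\widehat M$ serves only to make $\iota$ injective. If $z\mapsto z'$ is injective, or if $H=0$, then the finite group $M/hM$ can be used instead. One of these two cases always holds for a scalar parameter.
\end{remark}

We can now say which linear maps admit discrete convex sets at all. This is the matrix analogue of Theorem~\ref{thm:A}.

\begin{corollary}
There is a discrete $\Lambda$-convex set that affinely spans $E$ if and only if $\Lambda\oplus D$ is similar over $\R$ to an integer matrix for some diagonal matrix $D$, possibly empty, with diagonal entries in $(0,1)$.
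\end{corollary}

\begin{proof}
Given such a set, translate it to contain $0$ and apply Theorem~\ref{thm:main}. On $E\times H$, the action of $x$ has the form $\Lambda\oplus D$ and preserves the lattice $\widetilde M$.

Conversely, let $\Lambda\oplus D$ preserve a lattice $L\subseteq E\times\R^j$. Choose a cube $B=[-c,c]^j$ such that $E\times B$ contains a basis of $L$. The cube is $D$-convex. Hence the projection of $L\cap(E\times B)$ to $E$ is $\Lambda$-convex. It contains $0$, spans $E$, and has finitely many points in each bounded set.
\end{proof}

\section{Discreteness and strong PV numbers}\label{sec:scalar}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $E:=F^n$, and let $\Lambda$ be multiplication by $\lambda$. Put $e:=[F:\R]$. The eigenvalues of $\Lambda$ are $\lambda$ and $\bar\lambda$, and $S$ is spanning because $F=\R+\R\lambda$. So Theorem~\ref{thm:main} applies. When $\lambda$ is algebraic, we write $K:=\Q(\lambda)$ and $d:=[K:\Q]$, and we let $k$ be the number of internal embeddings. Then $d\ge e+k$, and an algebraic integer $\lambda$ is sPV exactly when $d=e+k$.

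Suppose that $Q_\lambda(S)$ is discrete. Then $M$ is a nonzero finitely generated abelian group with $\lambda M\subseteq M$, so $\lambda$ is an algebraic integer. Let $\rho:=\dim_K\Q M$. We have $\rho\ge n$, since $M$ spans $F^n$. By Fact~\ref{fact:dictionary}, $\dim H=\rho k$. The lattice $\widetilde M$ has rank $\rho d$, so $\rho d=ne+\rho k$. Therefore
\[ ne=\rho(d-k)\ge\rho e\ge ne\;. \]
It follows that $d=e+k$, so that $\lambda$ is sPV, and that $\rho=n$. A $K$-basis of $\Q M$ is then an $F$-basis of $F^n$. Because $M$ is finitely generated, we can divide this basis by a positive integer to arrange that $M\subseteq\Z[\lambda]^n$. This is condition~(1), and condition~(2) is the boundedness of $W_S$.

Conversely, suppose that $\lambda$ is sPV and that (1) and (2) hold. Then $M$ is a finitely generated abelian group with $\Q M=K^n$, and
\[ \dim M_\R=nd=ne+nk=\dim(E\times H)\;. \]
The surjection $\Phi$ of Lemma~\ref{lem:lattice}(1) is therefore an isomorphism, and $\widetilde M$ is a lattice. By (2), $W_S$ is bounded. So $Q_\lambda(S)$ is a regular model set by Theorem~\ref{thm:main}. In particular it is closed, and it equals $R_\lambda(S)$.
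\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\lambda\notin[0,1]$, apply Theorem~\ref{thm:C} with $n=1$ and $S=\{0,1\}$. The numbers $0$ and $1$ are sPV and give $Q_\lambda=\{0,1\}$. Finally, let $0<\lambda<1$. Then the points $\lambda^j\in Q_\lambda$ converge to $0\in Q_\lambda$, so the set is not discrete. Also $\lambda$ is not sPV, since otherwise its norm would be an integer in $(0,1)$.
\end{proof}

For finite planar sets, Theorem~\ref{thm:C} takes the following form. It is the sharp version of the main theorem of \cite{FGH}.

\begin{corollary}\label{cor:plane}
Let $\lambda\in\C\setminus[0,1]$ and $K:=\Q(\lambda)$. Let $S\subseteq\C$ be finite and contain $0$ and $1$. Then $R_\lambda(S)$ is discrete if and only if $\lambda$ is sPV and either
\begin{enumerate}
\item $S\subseteq K$, or
\item $\lambda$ is real and $S\subseteq K+K\omega$ for some $\omega\in\C\setminus\R$.
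\end{enumerate}
In that case $R_\lambda(S)$ is a regular model set in its real span, which is $\R$ or $\C$.
\end{corollary}

\begin{proof}
For finite $S$, condition~(2) of Theorem~\ref{thm:C} is automatic, and condition~(1) says that the $K$-span of $S$ has dimension $n$. Here $n=2$ if $\lambda$ is real and $S\not\subseteq\R$, and $n=1$ otherwise.
\end{proof}

The next corollary answers Open Question~17.5 of \cite{FGH}, and with it the question about relative density in \cite{MPP2}.

\begin{corollary}
For every $\lambda\in\C\setminus[0,1]$, the set $Q_\lambda$ is relatively dense in $F$. It is a regular model set if $\lambda$ is sPV, and it is dense in $F$ otherwise.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:C}, together with the fact that $R_\lambda=F$ whenever $R_\lambda$ has an accumulation point \cite[\S\S2--3]{FGH}.
\end{proof}

\section{Further consequences}\label{sec:apps}

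In Sections~\ref{sec:density}--\ref{sec:decide} we fix an sPV number $\lambda\ne0,1$ with monic minimal polynomial $m_\lambda$, and we put
\[ N_0:=|m_\lambda(0)|\;,\qquad N_1:=|m_\lambda(1)|\;. \]
Evaluating polynomials at $0$ and at $1$ gives isomorphisms $\Z[\lambda]/(\lambda)\cong\Z/N_0\Z$ and $\Z[\lambda]/(1-\lambda)\cong\Z/N_1\Z$. As in \cite{FGH}, let
\[ \Sigma_P:=\{z\in\Z[\lambda]:0\le\sigma(z)\le1\text{ for all internal }\sigma\}\;. \]
By Lemma~\ref{lem:lattice}(2), $\Sigma_P$ meets every residue class modulo $\lambda(1-\lambda)$.

\subsection{Density and generators}\label{sec:density}

\begin{corollary}\label{cor:density}
The density of $Q_\lambda$ in $F$ is
\[ \frac{\min(2,N_0)}{N_0}\cdot\frac{\min(2,N_1)}{N_1}\cdot\frac{[F:\R]}{\sqrt{|\disc m_\lambda|}}\;. \]
\end{corollary}

\begin{proof}
Apply Fact~\ref{fact:model} to~\eqref{eq:Q}. The first two factors give the proportion of residue classes that are allowed. The set $W_{\{0,1\}}$ is a unit cube, and the last factor is the reciprocal of the covolume of $\Z[\lambda]$ in its Minkowski embedding.
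\end{proof}

Fenner, Green \& Homer ask when $Q_\lambda=\Sigma_P$ \cite[Open Question~17.3]{FGH}, and they conjecture that $\Sigma_P$ is always finitely generated \cite[Conjectures~17.6 and~17.7]{FGH}. One formula settles both points.

\begin{theorem}\label{thm:generators}
The least size of a set $Y$ with $Q_\lambda(Y)=\Sigma_P$ is $\max\{2,N_0,N_1\}$. Moreover, $Q_\lambda=\Sigma_P$ if and only if $N_0\le2$ and $N_1\le2$.
\end{theorem}

\begin{proof}
Put $J:=\max\{2,N_0,N_1\}$. If $Q_\lambda(Y)=\Sigma_P$, then $|Y|\ge2$, and $\Sigma_P\subseteq Y+\lambda\Z[\lambda]$ by Fact~\ref{fact:basic}(4). So $Y$ meets every class modulo $\lambda$, and $|Y|\ge N_0$. In the same way $|Y|\ge N_1$.

Conversely, choose $y_j\in\Sigma_P$ with $y_j\equiv j\pmod{\lambda(1-\lambda)}$ for $0\le j<J$, taking $y_0=0$ and $y_1=1$. Let $Y$ be the set of these points. Then $M_Y=\Gamma_Y=\Z[\lambda]$, and $\conv\sigma(Y)=[0,1]$ for every internal $\sigma$. Theorem~\ref{thm:B} gives $Q_\lambda(Y)=\Sigma_P$. If $J=2$, this set $Y$ is $\{0,1\}$.
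\end{proof}

The table lists some parameters studied in \cite{FGH}. Its first and third rows recover results that were obtained there with a computer. The last three rows are the parameters attached there to the regular $7$-, $9$-, and $15$-gons.
\[ \begin{array}{l|c|c}
m_\lambda & (N_0,N_1) & \text{relative density of $Q_\lambda$ in $\Sigma_P$}\\\hline
x^2+3x-2 & (2,2) & 1\\
x^2+3x-1 & (1,3) & 2/3\\
x^3+x^2-1 & (1,1) & 1\\
x^3-6x^2+5x-1 & (1,1) & 1\\
x^3-9x^2+6x-1 & (1,3) & 2/3\\
x^4-24x^3+26x^2-9x+1 & (1,5) & 2/5
\end{array} \]

\begin{remark}
If $D:=\Z[\lambda]$ is a discrete ring, then there are no internal embeddings, and~\eqref{eq:Q} reads $Q_\lambda=\{0,1,\lambda,1-\lambda\}+\lambda(1-\lambda)D$. This proves Conjecture~17.2 of \cite{FGH} for $D=\Z[\lambda]$. That conjecture is stated for every discrete ring $D$ containing $\lambda$, but the example $\lambda=2$, $D=\Z[i]$ shows that a restriction is needed.
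\end{remark}

\subsection{Two parameters remove the congruences}

Mas\'akov\'a, Patera \& Pelantov\'a \cite{MPP2} showed that, in the ring generated by a quadratic Pisot unit $\beta$, convexity for a finite set of parameters characterizes the model sets with interval windows. Their set of parameters has size about $\beta/2$, and they asked when fewer suffice. Two always do. (Their ring is $\Z[\lambda]$, where $\lambda$ is the conjugate of $1/\beta$.)

\begin{corollary}
There is a $\nu\in\Sigma_P$ with the following property. A set $A$ with $\{0,1\}\subseteq A\subseteq\Z[\lambda]$ is discrete, $\lambda$-convex, and $\nu$-convex if and only if
\[ A=\{z\in\Z[\lambda]:\sigma(z)\in I_\sigma\text{ for all internal }\sigma\} \]
for some bounded intervals $I_\sigma$.
\end{corollary}

\begin{proof}
Choose $\nu\in\Sigma_P$ with $\nu\equiv2\pmod{\lambda(1-\lambda)}$. A set of the displayed form is discrete, and it is closed under both operations because $\sigma(\lambda)$ and $\sigma(\nu)$ lie in $[0,1]$. Conversely, let $A$ have the three properties. Modulo $\lambda(1-\lambda)$ we have $a\star_\nu b\equiv2b-a$, so $A$ meets the class of every rational integer. Hence $\Gamma_A=M_A=\Z[\lambda]$. Theorem~\ref{thm:B} gives the displayed form with $I_\sigma=\conv\sigma(A)$, and these intervals are bounded by Theorem~\ref{thm:C}.
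\end{proof}

\subsection{Deciding membership}\label{sec:decide}

It is asked in \cite[\S17]{FGH} whether a discrete $Q_\lambda$ is decidable, and whether it lies in $\mathsf{NP}$. By Theorem~\ref{thm:A}, only sPV numbers need to be considered.

\begin{corollary}
Given $m_\lambda$ and $r\in\Z[x]$ as lists of coefficients in binary, one can decide in polynomial time whether $r(\lambda)\in Q_\lambda$.
\end{corollary}

\begin{proof}
By~\eqref{eq:Q}, we must test whether $r(0)$ is $0$ or $1$ modulo $N_0$, whether $r(1)$ is $0$ or $1$ modulo $N_1$, and whether $0\le r(\mu)\le1$ at each root $\mu\in(0,1)$ of $m_\lambda$. The signs of integer polynomials at the real roots of another integer polynomial can be computed in polynomial time \cite[Chapter~10]{BPR}.
\end{proof}

\subsection{Case study: regular polygons}

Let $n\ge3$ and $\zeta:=e^{2\pi i/n}$. Let $P_n:=\{\sum_{j<\ell}\zeta^j:0\le\ell<n\}$ be the vertex set of a regular $n$-gon with base $[0,1]$. Discrete closures of $P_n$ are constructed in \cite[\S14]{FGH} for finitely many $n$, all with real $\lambda$.

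\begin{corollary}
Let $\lambda\in\C\setminus[0,1]$.
\begin{enumerate}
\item If $\lambda$ is real, then $Q_\lambda(P_n)$ is discrete if and only if $\lambda$ is sPV and $\cos(2\pi/n)\in\Q(\lambda)$. Such a $\lambda$ exists for every $n$.
\item If $\lambda$ is not real, then $Q_\lambda(P_n)$ is discrete if and only if $n\in\{3,4,6\}$ and $\lambda\in\Z[\zeta]$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Corollary~\ref{cor:plane}, so we may assume that $\lambda$ is sPV. The span of $P_n$ over $K:=\Q(\lambda)$ is $K(\zeta)$.

For real $\lambda$ the condition is $[K(\zeta):K]=2$, which means $\zeta+\bar\zeta\in K$. For existence, recall that every real number field is generated by a PV number $\alpha$ \cite[Chapter~I]{Salem}. If the field is the totally real field $\Q(\cos(2\pi/n))$, then $\lambda:=\alpha^2$ is sPV and generates the same field.

For nonreal $\lambda$ the condition is $\zeta\in K$. Then $K$ has no real embeddings, so the sPV number $\lambda$ is quadratic, and $K=\Q(\zeta)$. This forces $n\in\{3,4,6\}$ and $\lambda\in\Z[\zeta]$. Conversely, every nonreal element of $\Z[\zeta]$ is then sPV and generates $\Q(\zeta)$.
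\end{proof}

\parthead{Part III: Concluding Remarks}

\section{Open problems}

Our proof shows that a point can be reached, but it gives no good bound on the depth of the expression that reaches it.

\begin{open}
Let $\lambda\ne0,1$ be sPV. Is every $z\in Q_\lambda$ the value of a $\star_\lambda$-expression in $0$ and $1$ of depth $O(\log(2+|z|))$?
\end{open}

We have not settled McNulty's conjecture \cite[\S17]{FGH}, which says that $R_\lambda$ is convex whenever $Q_\lambda$ meets the interior of the triangle with vertices $0$, $1$, and $\lambda$. Theorems~\ref{thm:A} and~\ref{thm:B} reduce it to the following arithmetic question.

\begin{open}
Is there a nonreal sPV number $\lambda$ for which the right-hand side of~\eqref{eq:Q} contains an interior point of this triangle?
\end{open}

Finally, in dimension two and higher, a closed $\Lambda$-convex set can be continuous in some directions and discrete in others.

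\begin{open}
Classify the closed $\Lambda$-convex subsets of $\R^n$ that are not discrete.
\end{open}

\end{document}
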